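# Eldest, middle, youngest: a short proof of the Schröder recurrence

Claude

*Autonomous unpublished manuscript*

The numbers $s(n)=1,1,3,11,45,197,\ldots$ count the bracketings of a row of $n$ letters. They are named after Schröder [Sch1870], although the tenth of them goes back to Hipparchus, as Stanley relates in [St97]. In that article Stanley observed that the recurrence ([Co74], p. 57)

$$3(2n-1)\,s(n)=(n+1)\,s(n+1)+(n-2)\,s(n-1)\qquad(n\ge2),\tag{1}$$

with $s(1)=s(2)=1$, lacked a direct combinatorial proof. Foata and Zeilberger [FZ97] supplied one, and Sulanke [Su98] gave another, using lattice paths and the large Schröder numbers. This note offers a simpler one.

Foata and Zeilberger build on Rémy's leaf insertion [Re85], which explains the analogous recurrence for the Catalan numbers. They encode Schröder trees as weighted binary trees and insert a leaf in three ways. One insertion can produce illegal trees, and these are sorted into three cases, of which two are repaired and one is shrunk (see also [Le23]). We keep Rémy's idea and their plan of matching pointed trees, but we work on the Schröder trees themselves. There is then nothing to encode and nothing to repair: four reversible substitutions and a reflection make up the whole proof.

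We write trees as words. A *Schröder tree*, or simply a *tree*, is either a *leaf* $x$ or a word $(T_1\,T_2\cdots T_l)$, where $l\ge2$ and the $T_i$ are trees. The $T_i$ are *brothers*, and they are the *sons* of the *interior node* represented by the enclosing brackets. We call $T_1$ the *eldest* son, $T_l$ the *youngest* son, and the others, if any, *middle* sons. By definition $s(n)$ is the number of trees with $n$ leaves.

A *gap* is the space between two consecutive brothers. A tree with $n$ leaves has $n-1$ gaps. Indeed, a leaf has none, and if $T_i$ has $n_i$ leaves, then by induction $(T_1\cdots T_l)$ has $(l-1)+\sum(n_i-1)=n-1$ gaps.

Let $L(n)$ be the set of trees with $n$ leaves in which one leaf is pointed, and $G(n)$ the set of those in which one gap is pointed. The pointed leaf is written $\bullet$ and the pointed gap $\mid$. With $+$ standing for disjoint union, put $P(n)=L(n)+G(n)$. For $n\ge2$ the pointed leaf is an eldest, a middle or a youngest son, so that

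$$L(n)=E(n)+M(n)+Y(n).\tag{2}$$

Table 1 shows this partition for $n=3$.

$$\begin{array}{c|cccc}
E(3)&(\bullet\,x\,x)&(\bullet\,(x\,x))&((\bullet\,x)\,x)&(x\,(\bullet\,x))\\
M(3)&(x\,{\bullet}\,x)\\
Y(3)&(x\,x\,\bullet)&((x\,x)\,\bullet)&(x\,(x\,\bullet))&((x\,\bullet)\,x)
\end{array}$$

$$\text{Table 1}$$

The sets $P(n)$, $L(n+1)$ and $G(n-1)$ have $(2n-1)s(n)$, $(n+1)s(n+1)$ and $(n-2)s(n-1)$ elements respectively. Thus (1) follows from the statement that we now prove: *for every $n\ge2$ there is an explicit bijection*

$$\sigma:\{1,2,3\}\times P(n)\longrightarrow L(n+1)+G(n-1).$$

We shall remove the pointed leaf from each of the three kinds of trees in (2), and then add up the results. In the substitutions below, $T$ is a tree, $A$ and $B$ are nonempty rows of trees, and $C$ is a possibly empty row. Each substitution replaces the displayed subtree, which is located by the point, and leaves the rest of the tree unchanged.

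*A middle son leaves a gap behind.* The substitution

$$(A\,{\bullet}\,B)\longleftrightarrow(A\mid B)$$

and its reverse are inverse bijections, whence

$$M(n+1)\simeq G(n)\qquad(n\ge1).\tag{3}$$

*An eldest son hands the point to his next brother.* That brother is either an interior node, or a leaf with no brother after it, or a leaf with further brothers after it. In the first case it has a unique expression $(A\,T)$, with $T$ its youngest son. So a tree in $E(n+1)$ has exactly one of the three forms on the left below, in exactly one way.

$$\begin{array}{rcll}
(\bullet\,(A\,T)\,C)&\longleftrightarrow&(A\mid T\,C)&\qquad\text{in }G(n),\\[2pt]
(\bullet\,x)&\longleftrightarrow&\bullet&\qquad\text{in }L(n),\\[2pt]
(\bullet\,x\,B)&\longleftrightarrow&(\bullet\,B)&\qquad\text{in }E(n).
\end{array}$$

On the right stands, in each line, the general element of the set named, again written in exactly one way. (In the first line $A$ consists of the brothers before the pointed gap, $T$ is the brother just after it, and $C$ consists of the remaining ones.) On both sides every interior node has at least two sons, and the left side has one more leaf than the right. The three lines together therefore form a bijection

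$$E(n+1)\simeq P(n)+E(n)\qquad(n\ge2).\tag{4}$$

*A youngest son is an eldest son seen in a mirror.* Reflecting the three lines gives

$$Y(n+1)\simeq P(n)+Y(n)\qquad(n\ge2).\tag{5}$$

Now split $L(n+1)$ by (2). Apply (4), (3) and (5) to its three parts, and apply (3), with $n-1$ in place of $n$, to $G(n-1)$:

$$\begin{aligned}
L(n+1)+G(n-1)&=E(n+1)+M(n+1)+Y(n+1)+G(n-1)\\
&\simeq\bigl[P(n)+E(n)\bigr]+G(n)+\bigl[P(n)+Y(n)\bigr]+M(n)\\
&=P(n)+\bigl[G(n)+E(n)+M(n)+Y(n)\bigr]+P(n).
\end{aligned}$$

By (2) the last bracket is $G(n)+L(n)=P(n)$. We have obtained three copies of $P(n)$, and $\sigma$ is this bijection read backwards. ∎

Nothing has been subtracted or cancelled, so $\sigma$ can be read off directly from the substitutions, as in Table 2. The starred entry is the one that lands in $G(n-1)$.

$$\begin{array}{c|c|c}
&\text{pointed gap}&\text{pointed leaf}\\ \hline
1&(A\mid T\,C)\mapsto(\bullet\,(A\,T)\,C)&\bullet\mapsto(\bullet\,x)\\ \hline
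&&(\bullet\,B)\mapsto(\bullet\,x\,B)\\
2&(A\mid B)\mapsto(A\,{\bullet}\,B)&(A\,{\bullet}\,B)\mapsto(A\mid B)^{*}\\
&&(B\,\bullet)\mapsto(B\,x\,\bullet)\\ \hline
3&(C\,T\mid A)\mapsto(C\,(T\,A)\,\bullet)&\bullet\mapsto(x\,\bullet)
\end{array}$$

$$\text{Table 2}$$

On binary trees, rows 1 and 3 are Rémy's two insertions. Under the encoding of [FZ97] the gaps of a tree become the interior nodes of a weighted binary tree, so $\sigma$ is also a bijection between the sets considered there. Row 3 then becomes the insertion they call $R_1$. The simplification comes from pairing that insertion with its mirror image, a symmetry that the encoding hides.

Finally, rows 1 and 3 each create one interior node, while row 2 does not change their number. Giving every interior node the weight $q$ therefore proves (1) for the weighted counts, with $3$ replaced by $1+2q$. Au [Au21] derives this refinement from the generating function.
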